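# The spectral goodness-of-fit test for stochastic block models with many communities

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fit of a stochastic block model can be tested through the extreme eigenvalues of the standardized residual matrix. Their Tracy–Widom null limit is known for dense networks with $n$ nodes and $K=o(n^{1/6})$ communities. We show that, given consistent community recovery, this limit holds if and only if $K=o(n^{7/9})$. Beyond that point, estimation of the edge probabilities moves the spectral edge by about $2(K/n)^3$. A centering computed from the data restores the limit for $K$ up to order $n/\sqrt{\log n}$, the largest order at which the residual matrix is defined. The result needs no balance condition and allows edge probabilities as small as $n^{-1/2+\tau}$.

## 1. Introduction

In a stochastic block model (Holland, Laskey and Leinhardt, 1983), each of $n$ nodes belongs to one of $K$ communities. Edges appear independently, with probabilities determined by the communities of their endpoints. Lei (2016) proposed to check the model by standardizing the adjacency matrix with the fitted means and variances and computing the largest singular value of the resulting matrix $\tilde A$. Extending the case $K=1$ of Bickel and Sarkar (2016), he proved that

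$$n^{2/3}(\lambda_1(\tilde A)-2)\rightsquigarrow TW_1,\qquad n^{2/3}(-\lambda_n(\tilde A)-2)\rightsquigarrow TW_1. \tag{1}$$

His assumptions are consistent community recovery, balanced communities, edge probabilities bounded away from 0 and 1, and $K=O(n^{1/6-\tau})$.

This paper determines when (1) is true and what replaces it otherwise. Our main result (Theorem 3.1) is a Tracy–Widom limit around a computable center. For dense networks it only requires each community to have $C\sqrt{\log n}$ nodes, and it also covers moderately sparse networks. Under its assumptions, when all edge probabilities have order $\rho$, (1) holds exactly when $K=o(n^{7/9})$ and $n^{1/3}\rho\to\infty$ (Corollary 3.2). We also sharpen Lei's power bound (Theorem 3.4).

The strongest earlier version of (1) that we know is due to Hu, Chen and Zhu (2026). They reach $K=o(n^{1/6})$ for dense networks under an additional balance condition, and describe this rate as optimal. Our result shows that the statistic itself tolerates far more communities. Among other statistics, the eigengap ratio of Wu et al. (2026) has a known null limit when $n^{1/3}\rho/K^2\to\infty$. The maximum entrywise deviation of Hu et al. (2021) has a Gumbel limit for dense networks with $K=o(n/\log^2n)$. The shift of the spectral edge caused by sparsity was found by Lee and Schnelli (2018), and extended to balanced block models with known parameters by Hwang, Lee and Yang (2020). The shift caused by estimation appears to be new.

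Earlier proofs of (1) treat the estimation error as a small perturbation. We instead condition on the block edge counts, as in the exact tests of Karwa et al. (2024), and compare $\tilde A$ with a Gaussian matrix obeying the same linear constraints. Green function comparison at the edge is due to Erdős, Yau and Yin (2012), and interpolation with a compensating shift follows Lee and Schnelli (2018). We build the necessary resolvent bounds into the test function, which combines the truncation idea of Tao and Vu (2011) with the transfer of local laws in Knowles and Yin (2017). The Gaussian matrix is then reduced to a theorem of Alt, Erdős, Krüger and Schröder (2020).

**Glossary.** The eigenvalues of a symmetric matrix are $\lambda_1\ge\lambda_2\ge\cdots$, and $\sigma_1=\|\cdot\|$ is its operator norm. We write $\|\cdot\|_F$ for the Frobenius norm, $\rightsquigarrow$ for convergence in distribution, and $TW_1$ for the Tracy–Widom law of index 1.

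## 2. Stochastic block models and a recentered test

Let $g\in\{1,\dots,K\}^n$ be the membership vector and $B\in(0,1)^{K\times K}$ a symmetric matrix. The adjacency matrix $A$ is symmetric with zero diagonal, and its entries $A_{ij}$, $i<j$, are independent Bernoulli variables with means $P_{ij}=B_{g_ig_j}$. Community $k$ is $\mathcal N_k=\{i:g_i=k\}$ and has size $n_k$.

To test $H_0:K=K_0$, take an estimate $\hat g$ with $K_0$ communities, of sizes $\hat n_k$. Let $\hat B_{kl}$ be the average of $A_{ij}$ over $i\ne j$ with $\hat g_i=k$ and $\hat g_j=l$. Put $\hat P_{ij}=\hat B_{\hat g_i\hat g_j}$ and

$$\tilde A_{ij}=\frac{A_{ij}-\hat P_{ij}}{\sqrt{(n-1)\hat P_{ij}(1-\hat P_{ij})}}\quad(i\neq j),\qquad \tilde A_{ii}=0 .$$

Our center has two parts. The first depends only on the community sizes. With $\nu_{kl}=n_kn_l/(n_kn_l-1)$, it is the value of a convex program:

$$L(n_1,\dots,n_K)=\inf_{x,y\in(0,\infty)^K}\ \max_k\Big[\frac1n\sum_l\nu_{kl}(n_l-1)y_l+\max\Big\{\frac1{x_k},\ \frac1{y_k}+\frac1n\sum_l\nu_{kl}x_l\Big\}\Big]. \tag{2}$$

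We write $L$ and $\hat L$ for its values at the true and the estimated sizes. The second part accounts for sparsity:

$$\hat\xi=\frac1{n^3}\sum_{i\ne j}\frac1{\hat P_{ij}(1-\hat P_{ij})}.$$

Let $\xi$ be the same sum with $P$ in place of $\hat P$. Entries of $\tilde A$ and terms of $\hat\xi$ with a zero denominator are set to zero, and $\nu_{kl}=1$ if $n_kn_l=1$. The test statistic is

$$T_{n,K_0}=n^{2/3}\big[\sigma_1(\tilde A)-\hat L-\min(\hat\xi,1)\big].$$

We reject when $T_{n,K_0}\ge t(\alpha/2)$, the upper $\alpha/2$ quantile of $TW_1$.

The size of $L-2$ has an informal explanation. Each block of $\tilde A$ sums to zero, so $\tilde A$ has a $K\times K$ zero corner in any orthonormal basis that starts with the normalized community indicators. This removes a fraction $(K/n)^2$ of the total variance. The estimated denominators restore it, because $\operatorname{tr}\tilde A^2=n$ exactly, an identity also noted by Hu, Chen and Zhu (2026). What remains is a variance deficit of $K/n$ in a fraction $K/n$ of the rows. It acts at second order and so moves the edge by a multiple of $(K/n)^3$.

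## 3. Asymptotic null distribution and power

All parameters may depend on $n$. Put $m=\min_kn_k$ and $\rho=\min_{k,l}B_{kl}(1-B_{kl})$. We assume the following for large $n$.

**(A1)** $\rho\ge n^{-1/2+\tau}$ for a fixed $\tau>0$.

**(A2)** $m^2\rho\ge100\log n$.

As in Lei (2016), $\hat g$ is called *consistent* if it equals $g$, up to relabeling, with probability tending to one.

**Remark.** Only the constant in (A2) can be improved. Suppose that (A1) holds, the communities have equal sizes, and all $B_{kl}\le1/2$ have order $\rho$. If $m^2\rho\le c\log n$ with $c$ small, there are more than $n$ independent blocks, each without edges with probability at least $n^{-1/2}$. The formula for $\tilde A$ then contains $0/0$ with probability tending to one.

Consistent recovery is possible in almost all of the dense range. For the planted partition model with equal sizes and fixed probabilities, maximum likelihood is consistent when $K\le cn/\log n$, and a polynomial-time relaxation is consistent when $K\le c\sqrt n$ (Chen and Xu, 2016).

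### 3.1. The asymptotic null distribution

**Theorem 3.1 (Asymptotic null distribution).** *Assume (A1) and (A2). If $K_0=K$ and $\hat g$ is consistent, then*

$$n^{2/3}\big(\lambda_1(\tilde A)-\hat L-\hat\xi\big)\rightsquigarrow TW_1,\qquad n^{2/3}\big(-\lambda_n(\tilde A)-\hat L-\hat\xi\big)\rightsquigarrow TW_1 .$$

*Moreover, $\hat L=L$ with probability tending to one, $\hat\xi=\xi(1+o_P(1))$, and*

$$L=2+2(K/n)^3\big(1+O(1/m)\big). \tag{3}$$

The proof is in Sections A.1–A.5. By (3), the original centering is off by $(1+o_P(1))s_n$ on the Tracy–Widom scale, where $s_n=n^{2/3}[2(K/n)^3+\xi]$. Passing to subsequences gives the following.

**Corollary 3.2 (Exact range of the original centering).** *Under the assumptions of Theorem 3.1, both quantities in (1) converge in distribution to $TW_1+s$ if $s_n\to s<\infty$. They diverge to $+\infty$ in probability if $s_n\to\infty$. Hence (1) holds if and only if*

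$$K=o(n^{7/9})\quad\text{and}\quad \xi=o(n^{-2/3}).$$

For dense networks $\xi=O(1/n)$, so only the condition on $K$ matters. At $K\sim cn^{7/9}$ the limit is $TW_1+2c^3$. For $K\gg n^{7/9}$ the original test rejects a true null hypothesis with probability tending to one. If all $B_{kl}(1-B_{kl})$ have order $\rho$, the condition on $\xi$ reads $n^{1/3}\rho\to\infty$.

A union bound over the two spectral edges shows that the recentered test needs neither restriction.

**Corollary 3.3 (Type I error).** *Under the assumptions of Theorem 3.1, $\limsup_n\mathbb P(T_{n,K_0}\ge t(\alpha/2))\le\alpha$.*

### 3.2. Power against $K>K_0$ and estimation of $K$

Let $\delta^2=\min_{k\ne l}n^{-1}\sum_jn_j(B_{kj}-B_{lj})^2$. Following Lei (2016), define $\hat K=\inf\{K_0\ge1:T_{n,K_0}<t_n\}$.

**Theorem 3.4 (Power and consistency).** *Simultaneously for all $K_0<K$ and all $\hat g$,*

$$\sigma_1(\tilde A)\ge\delta\sqrt{2m/K}-O_P(1).$$

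*Suppose also that (A1) and (A2) hold, that $\hat g$ is consistent when $K_0=K$, and that $\delta^2m/K\to\infty$. Then $\mathbb P(\hat K=K)\to1$ whenever $t_n\to\infty$ and $t_n=O(n^{2/3})$.*

The proof is in Section A.6. Suppose the communities are balanced and the rows of $B$ are separated by a constant in $\ell_\infty$. Then the lower bound has order at least $n^{1/2}K^{-3/2}$, compared with $n^{1/2}K^{-2}$ in Lei (2016), and $\hat K$ is consistent for $K=o(n^{1/3})$.

## 4. Discussion

Estimating $K(K+1)/2$ edge probabilities leaves the null limit unchanged until $K$ reaches order $n^{7/9}$. After that it changes only the location.

Several limitations remain. We keep the assumption of exact recovery. Condition (A1) comes from our proof: for homogeneous graphs with known parameters, Lee and Schnelli (2018) reach $\rho\ge n^{-2/3+\tau}$. The two spectral edges are treated separately, so the test still uses a Bonferroni correction. Finally, our results are asymptotic, and we have not examined finite-sample accuracy.

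## Appendix: Proofs

**Additional notation.** Throughout, $n$ is large. Constants $c,C$ may depend on $\tau$ and on other quantities declared fixed. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(n^{-d})$ for every fixed $d$.

We write $\langle R\rangle=n^{-1}\operatorname{tr}R$ for a square matrix of any size, $|R|=(R^*R)^{1/2}$, and $\langle x\rangle=n^{-1}\sum_ax_a$ for a vector. Products and quotients of vectors are entrywise. For matrices, $O(\cdot)$ refers to the operator norm. Put $q=\sqrt{n\rho}$ and $\beta=m^{-1}+n^{-1/2}$. By (A1) and (A2),

$$m\to\infty,\qquad K/n\le1/m,\qquad n^{1/4+\tau/2}\le q\le n^{1/2},\qquad\beta q^{-2}=O(n^{-3/4}). \tag{4}$$

Let $\mathbf e_i$ be the standard basis vectors, $\theta_k=n_k^{-1/2}\sum_{i\in\mathcal N_k}\mathbf e_i$, and $\Pi=\sum_k\theta_k\theta_k^\top$. Completing each $\theta_k$ to an orthonormal basis of $\mathbb R^{\mathcal N_k}$ gives the *adapted basis*. Its indices split into $\Theta$, for the vectors $\theta_k$, and the rest, $\Xi$. The blocks of a matrix in this basis are $X_\Theta,X_{\Theta\Xi},X_{\Xi\Theta},X_\Xi$.

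Let $W^\circ$ be symmetric with independent entries $W^\circ_{ij}\sim N(0,(1+\mathbf 1_{i=j})\nu_{g_ig_j}/n)$ for $i\le j$. Its law is the same in the standard and adapted bases. In the latter,

$$W:=W^\circ-\Pi W^\circ\Pi=\begin{pmatrix}0&Y\\Y^\top&W_\Xi\end{pmatrix}$$

has independent entries with variances $(1+\mathbf 1_{a=a'})S_{aa'}$. Here $S_{aa'}=0$ for $a,a'\in\Theta$, and otherwise $S_{aa'}=\nu_{kl}/n$, where $k,l$ are the communities of $a,a'$.

### A.1. Results from random matrix theory

The first lemma is the Gaussian, independent-entry case of Theorems 2.6 and 2.11 of Alt, Erdős, Krüger and Schröder (2020).

**Lemma A.1 (Edge universality and local law).** *Let $W'$ be an $N\times N$ real symmetric matrix whose entries on and above the diagonal are independent centered Gaussians with variances $\asymp1/N$. Let $Q$ be deterministic and symmetric with $\|Q\|\le C$. For $\operatorname{Im}z>0$, let $M(z)$ be the unique solution with positive definite imaginary part of*

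$$-M^{-1}=z-Q+\mathbb E[W'MW'], \tag{5}$$

*and let $\varrho=(\pi N)^{-1}\operatorname{Im}\operatorname{tr}M$, extended to $\mathbb R$ by continuity. Let $E_*$ be the largest point of the support of $\varrho$ on $\mathbb R$. Suppose that $\varrho(E_*-y)/\sqrt y\to c_*^{3/2}/\pi$ as $y\downarrow0$, with $c_*\asymp1$, and that $\|M\|\le C$ in a fixed neighborhood of $E_*$. Then*

$$c_*N^{2/3}(\lambda_1(W'+Q)-E_*)\rightsquigarrow TW_1.$$

*Moreover, for fixed $\varepsilon>0$, deterministic unit vectors $u,v$, and $z$ in a small fixed neighborhood of $E_*$ with $\operatorname{Im}z\ge N^{-0.9}$,*

$$\big|u^\top\big((W'+Q-z)^{-1}-M(z)\big)v\big|\le N^\varepsilon\Big(\sqrt{\frac{\varrho(z)}{N\operatorname{Im}z}}+\frac1{N\operatorname{Im}z}\Big)\quad\text{w.o.p.}$$

*Both conclusions are uniform given the constants in the hypotheses.*

The lemma does not apply to $W$, because of the zero corner. We will apply it to $W_\Xi$ conditionally on $Y$. To solve (5) we use a subordination variable, in the spirit of Biane (1997).

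Let $\mathrm d(R)$ be the vector of diagonal entries of $R$, and let $S_0=S-n^{-1}\mathbf 1\mathbf 1^\top$. Define, on $n\times n$ and on $\Xi\times\Xi$ matrices respectively,

$$\mathcal T_0[R]=\operatorname{diag}(S_0\,\mathrm d(R)),\qquad\mathcal T_1[R]=\mathbb E[W_\Xi RW_\Xi]-\langle R\rangle .$$

Let $\Omega$ be diagonal with entry $1/n_k$ on community $k$. Since $\nu_{kl}=\sum_{j\ge0}(n_kn_l)^{-j}$,

$$\mathcal T_1[R]+\langle R\rangle=\operatorname{diag}(S_\Xi\,\mathrm d(R))+\frac1n\sum_{j\ge0}\Omega^jR^\top\Omega^j=\operatorname{diag}(S_\Xi\,\mathrm d(R))+O(\|R\|/n). \tag{6}$$

The absolute row sums of $S_0$ are $O(1/m)$, so both maps satisfy $\|\mathcal T[R]\|\le C\|R\|/m$. Call a real symmetric $Q$ *admissible* if $\|Q\|\le0.6$ and $\langle|Q|\rangle=O(\beta)$.

**Lemma A.2 (Solving the Dyson equation).** *Let $\mathcal T\in\{\mathcal T_0,\mathcal T_1\}$ and let $Q,Q'$ be admissible.*

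*(a) For $\operatorname{Re}\omega>0.8$, the equation $Z=(\omega-Q-\mathcal T[Z])^{-1}$ has a unique solution $Z_Q(\omega)$ of norm at most 6. It is analytic in $\omega$ and equals $(\omega-Q)^{-1}+O(1/m)$. The function $\Phi_Q(\omega)=\omega+\langle Z_Q(\omega)\rangle$ has exactly one critical point $\omega_Q$ in $[0.9,\infty)$, and $\omega_Q=1+O(1/m+\langle|Q|\rangle)$. With $E_Q=\Phi_Q(\omega_Q)$, we have $\Phi_Q(\omega)-E_Q\asymp(\omega-\omega_Q)^2$ on $[0.9,1.1]$.*

*(b) We have $\|Z_{Q'}-Z_Q\|\le C\|Q'-Q\|$ and*

$$\Phi_{Q'}(\omega)-\Phi_Q(\omega)=\omega^{-2}\langle Q'-Q\rangle+O(\beta\|Q'-Q\|).$$

*(c) For $\mathcal T=\mathcal T_1$, Lemma A.1 applies to $W_\Xi+Q$ with $E_*=E_Q$ and $c_*=1+o(1)$. In a fixed neighborhood of $E_Q$, $M(z)=-Z_Q(\omega_Q)+O(|z-E_Q|^{1/2})$.*

*Proof.* (a) Since $\|(\omega-Q)^{-1}\|\le5$ and $m\to\infty$, the right side of the equation is a contraction of the ball of radius 6. This gives existence, uniqueness, analyticity and the approximation. It also shows that $Z_Q$ is real symmetric for real $\omega$. Consequently

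$$\langle|Z_Q-\omega^{-1}|\rangle+|\Phi_Q(\omega)-\omega-\omega^{-1}|\le C(1/m+\langle|Q|\rangle). \tag{7}$$

Cauchy's estimates give the same bound for the first two derivatives of $\Phi_Q-\omega-\omega^{-1}$ on $[0.9,\infty)$. The remaining claims follow.

(b) Use the identity $Z_{Q'}-Z_Q=Z_{Q'}(Q'-Q+\mathcal T[Z_{Q'}-Z_Q])Z_Q$. Taking norms gives the first claim. Taking traces and using (7) gives the second.

(c) Put $z=\Phi_Q(\omega)$. Then $-Z_Q(\omega)$ solves (5), and

$$-\operatorname{Im}Z_Q=Z_Q\big(\operatorname{Im}\omega-\mathcal T_1[\operatorname{Im}Z_Q]\big)Z_Q^* .$$

For $\operatorname{Im}\omega>0$, this identity gives first $\|\operatorname{Im}Z_Q\|\le C\operatorname{Im}\omega$ and then $-\operatorname{Im}Z_Q>0$. Hence $M(z)=-Z_Q(\omega)$ whenever $\omega$ and $z$ both lie in the upper half-plane. Since $\Phi_Q'>0$ on $(\omega_Q,\infty)$, local inversion shows that $\varrho=0$ on $(E_Q,\infty)$.

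Near $\omega_Q$ write $\Phi_Q=E_Q+\zeta^2$. By (7), $\zeta$ converges uniformly to $(\omega-1)/\sqrt\omega$ near 1. It is therefore conformal on a disc of fixed radius, real on the real axis, and has $\zeta'(\omega_Q)\to1$. Thus $M(z)=-Z_Q(\omega(z))$ with $\omega(z)=\zeta^{-1}(\sqrt{z-E_Q})$, and $\varrho(z)=\frac{n}{\pi(n-K)}\operatorname{Im}(\omega(z)-z)$. All the assertions follow. ∎

### A.2. The Gaussian model

Take $\mathcal T=\mathcal T_0$ and $Q=0$ in Lemma A.2. The solution is diagonal in the adapted basis. Denote its diagonal by $x(\omega)$, the associated function by $\Phi$, and the critical point by $\omega_0$. Then

$$1/x+Sx=\Phi(\omega)\mathbf 1,\qquad\max_a|x_a-1/\omega|\le C/m,\qquad\omega_0=1+O(1/m). \tag{8}$$

From now on $Z=\operatorname{diag}x(\omega_0)$. By uniqueness, $x$ is constant on the $\Xi$-indices of each community. In the standard basis, $Z$ is therefore invariant under permutations within communities, and

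$$\|Z-I\|\le C/m,\qquad Z_{ij}=0\ \ (g_i\ne g_j),\qquad|Z_{ij}|\le C/n_k\ \ (i\ne j\text{ in }\mathcal N_k). \tag{9}$$

**Lemma A.3 (Location of the edge).** *We have $L=\Phi(\omega_0)$, and (3) holds.*

*Proof.* Let $x=x(\omega_0)$ and $v=-x'(\omega_0)$. Cauchy's estimate gives $v>0$, and differentiating (8) gives $Sv=v/x^2$. For every positive vector $y$,

$$\langle v(1/y+Sy)\rangle=\langle v(1/y+y/x^2)\rangle\ge2\langle v/x\rangle=\langle v(1/x+Sx)\rangle=\Phi(\omega_0)\langle v\rangle .$$

So $\min_{y>0}\max_a(1/y+Sy)_a=\Phi(\omega_0)$, with the minimum attained at $x$. Restricting to vectors that are constant on the $\Xi$-indices of each community gives (2).

For (3), put $r=S_0\mathbf 1$. Since $\sum_{k,l}\nu_{kl}(n_kn_l-1)=n^2$, we have $\langle r\rangle=0$. For $a\in\Xi$ in community $k$,

$$r_a=n^{-1}\sum_ln_l(\nu_{kl}-1)=O(K/(nn_k)).$$

For $a\in\Theta$, $r_a=-(K/n)(1+O(1/m))$. Hence $\langle r^2\rangle=(K/n)^3(1+O(1/m))$.

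Now let $\omega\in[0.9,1.1]$, $x=x(\omega)$ and $y=S_0x$. Then $\max_a|y_a|\le C/m$ and

$$x=(\omega-y)^{-1}=\omega^{-1}+\omega^{-2}y+\omega^{-3}y^2+O(y^2/m).$$

From $y=r/\omega+S_0(x-\omega^{-1}\mathbf 1)$ we get $\|y-r/\omega\|\le C\|r\|/m$. Up to factors $1+O(1/m)$, it follows that $\langle y^2\rangle=\omega^{-2}\langle r^2\rangle$ and $\langle y\rangle=\langle r(x-\omega^{-1})\rangle=\omega^{-3}\langle r^2\rangle$. Thus

$$\Phi(\omega)=\omega+\omega^{-1}+2\omega^{-5}\langle r^2\rangle(1+O(1/m)).$$

Evaluating at $1$ gives the upper bound in (3), and evaluating at $\omega_0$ gives the lower bound. ∎

For $\lambda>1$, $\operatorname{Im}z>0$ and real symmetric $X$ with $\|X_\Theta\|<1$, define

$$X^\sharp=X_\Xi+X_{\Xi\Theta}(\lambda-X_\Theta)^{-1}X_{\Theta\Xi},\qquad G(z)=\big(X-\lambda\Pi-z(I-\Pi)\big)^{-1}.$$

By Schur complementation, $G(z)_\Xi=(X^\sharp-z)^{-1}$ and

$$\lambda_1(X)\le\lambda\iff\lambda_1(X^\sharp)\le\lambda. \tag{10}$$

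**Lemma A.4 (Edge of the Gaussian model).** *Let $D$ be deterministic and symmetric, with $D\Pi=\Pi D$ and $\|D\|\le Cq^{-2}$. Let $\lambda=L+\langle D\rangle+O(n^{-2/3})$ and $X=W+D$. Then*

$$n^{2/3}\big(\lambda_1(X^\sharp)-L-\langle D\rangle\big)\rightsquigarrow TW_1 .$$

*If $z=\lambda+O(n^{-2/3})$ and $\operatorname{Im}z\ge n^{-0.72}$, then $|u^\top(G(z)+Z)v|\le n^{-0.27}$ w.o.p. for each pair of deterministic unit vectors $u,v$, with uniform constants.*

*Proof.* We have $X^\sharp=W_\Xi+Q$, where $Q=D_\Xi+Y^\top(\lambda-D_\Theta)^{-1}Y$ is independent of $W_\Xi$. The matrix $Y$ has $K=o(n)$ rows and entry variances at most $(1+o(1))/n$. The standard Gaussian norm bound gives $\|Y\|\le1.01$ with probability at least $1-e^{-cn}$. On this event $Q$ is admissible.

*Step 1: a resolvent of $Y$.* Let $\mathcal Y=W-(0\oplus W_\Xi)$, and let $S'$ be its matrix of variances. For $\omega\in[0.95,1.05]$ and $x=x(\omega)$, put $U=\operatorname{diag}(1/x+S'x)$. By (8),

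$$U_\Theta=\Phi(\omega),\qquad U_\Xi=\Phi(\omega)-\operatorname{diag}(S_\Xi x_\Xi)=\omega+o(1).$$

When $\|Y\|\le1.01$, the spectrum of $U-\mathcal Y$ lies in $[0.2,4]$. Define $\Gamma=\Gamma(\omega)$ by applying to $U-\mathcal Y$ a fixed smooth, compactly supported function that equals $1/y$ on $[0.1,5]$. Then $\Gamma=(U-\mathcal Y)^{-1}$ on that event, and $\Gamma$ is everywhere a $C$-Lipschitz function of $Y$ in Frobenius norm. By Gaussian concentration, $u^\top\Gamma v$ has sub-Gaussian fluctuations of order $n^{-1/2}$. For a bounded deterministic vector $y$, the fluctuations of $\langle y\,\mathrm d(\Gamma)\rangle$ have order $n^{-1}$.

By sign symmetry, $\mathbb E\Gamma=\operatorname{diag}\bar x$ for some vector $\bar x$. Gaussian integration by parts in $\mathbb E[(U-\mathcal Y)\Gamma]_{aa}$ gives

$$1=U_{aa}\bar x_a-\sum_{a'}S'_{aa'}\mathbb E\big[\Gamma_{aa}\Gamma_{a'a'}+\Gamma_{aa'}^2\big]+O(1/n)=\bar x_a\big(U_{aa}-(S'\bar x)_a\big)+O(1/n).$$

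Hence $\bar x-x=x\bar x\,S'(\bar x-x)+O(1/n)$ entrywise. The matrix $S'$ only links $\Theta$ with $\Xi$. Its row sums are $O(1)$ on $\Theta$ and $O(K/n)=o(1)$ on $\Xi$. Substituting the relation into itself therefore gives $\max_a|\bar x_a-x_a|=O(1/n)$. Thus, w.o.p.,

$$|u^\top(\Gamma-\operatorname{diag}x)v|\le n^{-0.4},\qquad|\langle y(\mathrm d(\Gamma)-x)\rangle|\le n^{-0.9}. \tag{11}$$

Both sides of each difference are Lipschitz in $\omega$, so a union bound over a grid makes (11) simultaneous in $\omega$. We now fix $Y$ such that $\|Y\|\le1.01$ and (11) holds for the given $u,v$, for $y=\mathbf 1_\Xi$, and for all rows $y$ of $nS_\Xi$ extended by zero.

*Step 2: the conditional edge.* In this step Lemma A.2 is used with $\mathcal T_1$. Put $\omega'=\Phi(\omega)-\langle\Gamma_\Xi\rangle$. This is continuous in $\omega$, and $\omega'=\omega+O(\beta)$. By (6) and (11),

$$(\Gamma_\Xi)^{-1}=U_\Xi-Y^\top Y/\Phi(\omega)=\omega'-Q_\omega-\mathcal T_1[\Gamma_\Xi]$$

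for an admissible matrix $Q_\omega=Y^\top Y/\Phi(\omega)+O(n^{-0.9})$. Since $\|\Gamma_\Xi\|\le5$, uniqueness gives

$$\Gamma_\Xi=Z_{Q_\omega}(\omega'),\qquad\Phi_{Q_\omega}(\omega')=\Phi(\omega).$$

Write $d=\Phi(\omega)-L\asymp(\omega-\omega_0)^2$. Using (4) and $\operatorname{rank}Y\le K$, we have, uniformly in $\omega$,

$$\|Q-Q_\omega\|\le C(d+q^{-2}+n^{-2/3}),\qquad\langle Q-Q_\omega\rangle=\langle D\rangle+o(d)+o(n^{-2/3}).$$

Also $|(\omega'^{-2}-1)\langle D\rangle|\le Cq^{-2}(\beta+\sqrt d)\le C(n^{-3/4}+n^{-1/4}d)$. Lemma A.2(b) now yields

$$\Phi_Q(\omega')=L+\langle D\rangle+(1+o(1))\,d+o(n^{-2/3}).$$

The range of $\omega'$ lies in $[0.9,1.1]$ and contains $\omega_Q$. Minimizing over $\omega$ gives $E_Q=L+\langle D\rangle+o(n^{-2/3})$. Lemmas A.1 and A.2(c), applied conditionally on $Y$, prove the first assertion.

*Step 3: the resolvent.* Take $\omega=\omega_0$. Then $\Phi_Q(\omega')-E_Q=o(n^{-2/3})$, so $\omega'-\omega_Q=o(n^{-1/3})$. Lemma A.2 gives $M(z)=-\Gamma_\Xi+O(n^{-1/3})$, and hence $\varrho(z)=O(n^{-1/3})$. With $\mathcal J=(Y^\top(\lambda-D_\Theta)^{-1},\,I)$, block inversion gives

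$$G(z)=-\big((\lambda-D_\Theta)^{-1}\oplus0\big)+\mathcal J^\top(X^\sharp-z)^{-1}\mathcal J .$$

Since $\lambda-D_\Theta=L+O(n^{-1/2})$, it also gives

$$\Gamma=\big((\lambda-D_\Theta)^{-1}\oplus0\big)+\mathcal J^\top\Gamma_\Xi\mathcal J+O(n^{-1/2}).$$

Apply Lemma A.1 to the bounded vectors $\mathcal Ju$ and $\mathcal Jv$, which depend only on $Y$. We get $|u^\top(G(z)+\Gamma)v|\le n^{-0.275}$ w.o.p., and (11) completes the proof. ∎

### A.3. Cumulants of the residual matrix

In Sections A.3 and A.4, all estimates are computed from the true $g$, and we condition on a value of $\hat B$ satisfying

$$\min_{k,l}\hat B_{kl}(1-\hat B_{kl})\ge\rho/4. \tag{12}$$

Let $H=\pm\sqrt{(n-1)/n}\,\tilde A$, with either sign. For a pair $e=\{i,j\}$, $i\ne j$, put $V_e=\mathbf e_i\mathbf e_j^\top+\mathbf e_j\mathbf e_i^\top$, so that $H=\sum_eh_eV_e$. The *block* $b=\{k,l\}$ consists of the $N_b$ pairs with $\{g_i,g_j\}=\{k,l\}$.

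Distinct blocks are independent. Within a block, $(h_e)_{e\in b}$ is a uniformly random rearrangement of a fixed vector with sum zero. That vector takes two values, which differ by $c_b=(n\hat B_b(1-\hat B_b))^{-1/2}\le2/q$. Moreover, $\mathbb Eh_e^2=1/n$ and $\mathbb E|h_e|=2/(nc_b)$. The joint cumulant $\kappa(e_1,\dots,e_r)$ of $h_{e_1},\dots,h_{e_r}$ vanishes unless all the pairs lie in one block.

The next lemma extends the cumulant expansion of Khorunzhy, Khoruzhenko and Pastur (1996) to this setting. Local rearrangements play the role that switchings play for regular graphs in Bauerschmidt et al. (2020).

**Lemma A.5 (Cumulant expansion).** *For fixed $r\ge2$ and every $e_1$,*

$$\sum_{e_2,\dots,e_r}|\kappa(e_1,\dots,e_r)|\le Cn^{-1}q^{2-r}. \tag{13}$$

*Let $h=(h_e)_{e\in b}$, and let $\varphi$ be smooth near the convex hull of the support of $h$. Write $\|\partial^J\varphi\|_\infty$ for the largest absolute value of a partial derivative of order $J$ on that hull. For fixed $J\ge1$ and $e\in b$,*

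$$\mathbb E[h_e\varphi(h)]=\sum_{r=1}^{J-1}\frac1{r!}\sum_{e_1,\dots,e_r}\kappa(e,e_1,\dots,e_r)\,\mathbb E\,\partial_{e_1}\cdots\partial_{e_r}\varphi(h)+O\big(n^{-1}q^{1-J}\|\partial^J\varphi\|_\infty\big).$$

*Proof.* We first prove a more general claim. If $\psi$ depends on a bounded number of coordinates, there are coefficients $\gamma_\psi$, not depending on $\varphi$, such that

$$\mathbb E[\psi\varphi]=\sum_{0\le r<J}\ \sum_{e_1,\dots,e_r}\gamma_\psi(e_1,\dots,e_r)\,\mathbb E\,\partial_{e_1}\cdots\partial_{e_r}\varphi+O\big(c_b^J\,\mathbb E|\psi|\,\|\partial^J\varphi\|_\infty\big),$$

and $\sum_{e_1,\dots,e_r}|\gamma_\psi(e_1,\dots,e_r)|\le Cc_b^r\,\mathbb E|\psi|$ for each $r$.

We use induction on $J$, the case $J=0$ being trivial. Let $I$ be the set of coordinates on which $\psi$ depends. Choose a uniform injection $\iota:I\to b$, independently of $h$, and extend it to a permutation $\pi$ of $b$ that moves only points of $I\cup\iota(I)$. Put $h^\pi_e=h_{\pi(e)}$. For fixed $\pi$, $h^\pi$ has the law of $h$. For fixed $h$, the average of $\psi(h^\pi)$ over $\pi$ is $\mathbb E\psi$. Therefore

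$$\mathbb E[\psi\varphi]=\mathbb E\psi\,\mathbb E\varphi+\mathbb E\big[\psi(h^\pi)\big(\varphi(h^\pi)-\varphi(h)\big)\big].$$

Fix $\pi$ and expand $\varphi(h^\pi)$ around $h$ to order $J-1$. The remainder has the claimed size. The other terms are bounded in number and have the form $\mathbb E[\psi'\,\partial_{e_1}\cdots\partial_{e_r}\varphi]/r!$, with $r\ge1$ and

$$\psi'(h)=\psi(h^\pi)\prod_{j\le r}(h^\pi_{e_j}-h_{e_j}).$$

Each $\psi'$ depends on at most $2|I|$ coordinates and has $\mathbb E|\psi'|\le c_b^r\,\mathbb E|\psi|$. Applying the induction hypothesis with $J-r$ and averaging over $\pi$ proves the claim.

Now take $\psi=h_e$ and symmetrize the coefficients. To identify them, take $\varphi=\exp(t^\top h)$ and divide by $\mathbb E\varphi$. As $t\to0$, the claim shows that they are the Taylor coefficients of $\partial_{t_e}\log\mathbb E\exp(t^\top h)$, namely $\kappa(e,e_1,\dots,e_r)/r!$. Finally, $c_b^r\,\mathbb E|h_e|\le Cn^{-1}q^{1-r}$ for $r\ge1$. ∎

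For positive integers $r_1,\dots,r_s$ with sum $r$, define the deterministic tensor

$$\mathcal K_{r_1,\dots,r_s}=\sum_{e_1,\dots,e_r}\kappa(e_1,\dots,e_r)\,\big(V_{e_1}ZV_{e_2}\cdots ZV_{e_{r_1}}\big)\otimes\cdots\otimes\big(V_{e_{r-r_s+1}}Z\cdots ZV_{e_r}\big).$$

Its $j$th factor is a *chain* of $r_j$ consecutive matrices $V_e$, separated by copies of $Z$. Each chain is a combination, with bounded coefficients, of at most four matrices $\mathbf e_i\mathbf e_{i'}^\top$, where $i$ lies in its first pair and $i'$ in its last. All these tensors are invariant under permutations within communities. The matrices $\mathcal K_3$ and $\mathcal K_4$ are symmetric.

**Lemma A.6 (Low-order terms).**

*(a) $\mathcal K_4$ commutes with $\Pi$, $\|\mathcal K_4\|\le Cq^{-2}$, and $\langle\mathcal K_4\rangle=\hat\xi+O(n^{-3/4})$.*

*(b) $\|\mathcal K_3\|_F\le C/q$.*

*(c) There are vectors $y_{\mathbf i}$ such that*

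$$\mathcal K_{2,1}=\sum_k\ \sum_{\mathbf i=(i_1,i_2,i_3)\in\mathcal N_k^3}\mathbf e_{i_1}\mathbf e_{i_2}^\top\otimes\big(\mathbf e_{i_3}y_{\mathbf i}^\top+y_{\mathbf i}\mathbf e_{i_3}^\top\big),\qquad\|y_{\mathbf i}\|\le\frac{Cn_k^{1-d(\mathbf i)}}{q\sqrt n},$$

*where $d(\mathbf i)$ is the number of distinct entries of $\mathbf i$.*

*Proof.* (a) The projection $\Pi$ is the average of the permutation matrices within communities, so it commutes with $\mathcal K_4$. By (13), the absolute row sums of $\mathcal K_4$ are $O(q^{-2})$.

By (9) and (13), replacing $Z$ by $I$ changes $\langle\mathcal K_4\rangle$ by $O(1/(mq^2))$. If $\operatorname{tr}(V_{e_1}\cdots V_{e_4})\ne0$ and the pairs are not all equal, then some $e_j\ne e_1$ meets $e_1$. Only a fraction $O(1/m)$ of the other pairs in the block meet $e_1$. By exchangeability, such terms contribute $O(1/(mq^2))$. The remaining terms give

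$$\frac2n\sum_e\kappa(e,e,e,e)=\frac1{n^3}\sum_{i\ne j}\Big(\frac1{\hat P_{ij}(1-\hat P_{ij})}-6\Big)=\hat\xi+O(1/n).$$

Now use (4).

For (b) and (c), note that (13) and exchangeability give

$$|\kappa(e_1,e_2,e_3)|\le\frac{C}{nqN_b^2}\qquad\text{for distinct }e_1,e_2,e_3\in b. \tag{14}$$

(b) We have

$$(\mathcal K_3)_{ii'}=\sum_{j_1,\dots,j_4}\kappa(\{i,j_1\},\{j_2,j_3\},\{j_4,i'\})Z_{j_1j_2}Z_{j_3j_4}.$$

Only the block $b=\{g_i,g_{i'}\}$ contributes. Its off-diagonal entries are equal by symmetry and have absolute sum at most $CN_b/(nq)$. Each is therefore $O(1/(nq))$.

Let $i=i'\in\mathcal N_k$. Terms with $j_1\ne j_2$ or $j_3\ne j_4$ carry a factor $O(1/n_k)$ by (9), and their cumulants have absolute sum $O(n_k/(nq))$. The other terms correspond to at most $n_k^2$ triangles, to which (14) applies. So every entry of $\mathcal K_3$ is $O(1/(nq))$.

(c) The coefficient of $\mathbf e_{i_1}\mathbf e_{i_2}^\top\otimes V_e$ in $\mathcal K_{2,1}$ is

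$$\sum_{j,j'}\kappa(\{i_1,j\},\{j',i_2\},e)Z_{jj'} .$$

It vanishes unless $i_1,i_2$ lie in one community $\mathcal N_k$ and $e$ lies in a block $\{k,l\}$. Write $e=\{i_3,i_4\}$ with $i_3\in\mathcal N_k$, choosing $i_4\notin\{i_1,i_2\}$ unless $e=\{i_1,i_2\}$. We claim that the coefficient is $O(n_k^{1-d(\mathbf i)}/(nq))$.

If $e\ne\{i_1,i_2\}$, symmetry produces at least $cn_k^{d(\mathbf i)}n_l$ equal coefficients. By (13) their absolute sum is at most $Cn_kn_l/(nq)$, which gives the claim. If $e=\{i_1,i_2\}$, then $d(\mathbf i)=2$. The terms with $j\ne j'$ total $O(1/(n_knq))$ by (9) and (13), and those with $j=j'$ obey the same bound by (14). Collecting the coefficients over $i_4$ defines $y_{\mathbf i}$. ∎

### A.4. Comparison with the Gaussian model

Set $D=\mathcal K_4$. Fix deterministic numbers $\lambda$ and $E$, both of the form $L+\hat\xi+O(n^{-2/3})$. Put

$$\epsilon=\min(\tau/4,\,0.01),\qquad\Psi=n^{-1/4-\epsilon},\qquad\eta=n^{-0.72},\qquad z_1=E+\mathrm i\eta,\qquad z_2=E+2\mathrm i\eta .$$

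Then

$$q\Psi\ge n^\epsilon,\qquad n\Psi^4=n^{-4\epsilon},\qquad n\Psi^3\ge1. \tag{15}$$

Fix integers $J\ge3/\epsilon$ and $p\ge7(J+1)/\epsilon$. Let $\mathcal V$ consist of the $\mathbf e_i$, the $\theta_k$, an orthonormal eigenbasis of $\mathcal K_3$, and the normalized nonzero vectors $y_{\mathbf i}$. This is a deterministic set of at most $2n^3$ unit vectors.

On the set of real symmetric $X$ with $\|X_\Theta\|<1$, put $\Delta_j=G(z_j)+Z$ and define the smooth functions

$$\Lambda(X)=\sum_{j=1}^2\sum_{u,v\in\mathcal V}\Big|\frac{u^\top\Delta_jv}\Psi\Big|^{2p},\qquad\mathcal X(X)=\sum_i\vartheta\Big(\frac{\lambda_i(X^\sharp)-E}\eta\Big).$$

Here $\vartheta(y)=\frac12+\frac1\pi(2\arctan y-\arctan\frac y2)$ is the distribution function with density $6/[\pi(1+y^2)(4+y^2)]$. Thus $\mathcal X$ is a smoothed count of the eigenvalues above $E$.

**Lemma A.7 (Comparison).** *Let $F:\mathbb R^2\to[0,1]$ be a fixed smooth function with bounded derivatives that vanishes when its second argument is at least 1. Then $f=F(\mathcal X,\Lambda)$ satisfies*

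$$\mathbb Ef(H)-\mathbb Ef(W+D)=O(n^{-\epsilon/2}).$$

*Proof.* All derivatives of $f$ vanish where $\Lambda>1$. In estimating them we may therefore assume $\Lambda\le1$, and in particular $|u^\top\Delta_jv|\le\Psi$ for $u,v\in\mathcal V$.

*Step 1: derivatives of $f$.* For a small real symmetric $V$, put

$$\hat V=V(I-ZV)^{-1}=V+VZV+VZVZV+\cdots .$$

Omitting the index $j$, we have $I+GV=(I+\Delta\hat V)(I-ZV)$. Replacing $X$ by $X+V$ therefore changes $G$ by

$$-G\hat V(I+\Delta\hat V)^{-1}G .$$

Next, $\det G^{-1}=\det(X_\Theta-\lambda)\det(X^\sharp-z)$, and both $\det(X_\Theta-\lambda)$ and $\det(I-ZV)$ are real. So $\mathcal X$ changes by

$$\pi^{-1}\operatorname{Im}\big[2\operatorname{tr}\log(I+\Delta_1\hat V)-\operatorname{tr}\log(I+\Delta_2\hat V)\big].$$

Regard $f$ as a function of $\mathcal X$, of the at most $n^7$ variables $\Upsilon=u^\top\Delta_jv/\Psi$, and of their conjugates. For $s\le J+1$, Hölder's inequality gives $\sum|\Upsilon|^{2p-s}\le n^{7s/(2p)}$. By the chain rule, the partial derivatives of order $s$ in these variables have absolute sum at most $Cn^{7s/(2p)}\le Cn^{\epsilon/2}$. Hence, as $V\to0$,

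$$f(X+V)=f(X)+\sum_{s=1}^{J+1}\mathcal L_s[\hat V^{\otimes s}]+O(\|V\|^{J+2}). \tag{16}$$

Here $\mathcal L_s$ is a linear combination of *elementary* functionals $\mathcal E$, with coefficients of absolute sum at most $Cn^{\epsilon/2}$. The value $\mathcal E[R_1\otimes\cdots\otimes R_s]$ is a product, using each argument once, of factors of the forms

$$\operatorname{tr}(\Delta R_1\cdots\Delta R_t),\qquad\Psi^{-1}u^\top GR_1\Delta R_2\cdots\Delta R_tGv\quad(u,v\in\mathcal V),$$

possibly with $G$ and $\Delta$ conjugated.

Given $\mathcal E$, let $w(y)=\Psi+\sum_u|u^\top Zy|$, where the sum is over the at most $2s$ outer vectors $u,v$ that occur in $\mathcal E$. For $y\in\mathcal V$ and an outer vector $u$, we have $|u^\top Gy|\le w(y)$. Inspecting each factor then gives

$$\big|\mathcal E[y_1y_2^\top\otimes\cdots\otimes y_{2s-1}y_{2s}^\top]\big|\le\Psi^{-s}\prod_{i=1}^{2s}w(y_i),\qquad y_i\in\mathcal V. \tag{17}$$

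Also $w\le C$. By Bessel's inequality, every orthonormal family $(y_i)$ satisfies

$$\sum_iw(y_i)^\ell\le C(n\Psi^\ell+1),\qquad\ell\ge2\text{ fixed}. \tag{18}$$

We abbreviate $w_i=w(\mathbf e_i)$. Collect the terms of degree $r\le J+1$ in (16) and polarize. This gives $|\partial_{e_1}\cdots\partial_{e_r}f|\le Cn^{\epsilon/2}\Psi^{-r}$ and, since $\kappa$ is symmetric,

$$\frac1{r!}\sum_{e_1,\dots,e_r}\kappa(e_1,\dots,e_r)\,\partial_{e_1}\cdots\partial_{e_r}f=\sum_s\ \sum_{r_1+\dots+r_s=r}\mathcal L_s[\mathcal K_{r_1,\dots,r_s}].$$

*Step 2: interpolation.* With $W$ independent of $H$, let

$$X_t=\sqrt t\,H+\sqrt{1-t}\,W+(1-t^2)D .$$

Its $\Theta$-block is $(1-t^2)D_\Theta=o(1)$. This remains true when $H$ ranges over the convex hull of its support, because all block sums vanish there. Apply Lemma A.5 to each block of $H$, and Gaussian integration by parts to $W$. For $0<t<1$ we obtain

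$$\begin{aligned}\frac d{dt}\mathbb Ef(X_t)={}&\tfrac12\mathbb E\nabla^2f[\mathcal C]-2t\,\mathbb E\mathcal L_1[D]\\&+\sum_{r=3}^J\frac r2t^{r/2-1}\sum_s\ \sum_{r_1+\dots+r_s=r}\mathbb E\mathcal L_s[\mathcal K_{r_1,\dots,r_s}]+O(n^{-1/2}),\end{aligned}$$

where $\mathcal C=\mathbb E[H\otimes H]-\mathbb E[W\otimes W]$. The error term comes from the remainders in Lemma A.5, which total at most $Cn^{1+\epsilon/2}q^2(q\Psi)^{-J-1}$.

The term $(r,s)=(4,1)$ cancels $-2t\,\mathbb E\mathcal L_1[D]$. It suffices to show that every elementary functional is $O(n^{-\epsilon})$ on each of the remaining tensors.

*Step 3: the second-order term.* On a block $b=\{k,l\}$ with $k\ne l$, both $H$ and $W$ have covariance tensor

$$\frac{\nu_{kl}}n\Big[\sum_{e\in b}V_e^{\otimes2}-\frac1{N_b}\Big(\sum_{e\in b}V_e\Big)^{\otimes2}\Big].$$

On $b=\{k,k\}$, write $I_k$ for the identity on $\mathcal N_k$. The contribution to $\mathcal C$ is

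$$\frac{N_b}{n(N_b-1)}\Big[\sum_{e\in b}V_e^{\otimes2}-\frac{(n_k\theta_k\theta_k^\top-I_k)^{\otimes2}}{N_b}\Big]-\frac{\nu_{kk}}n\Big[\sum_{e\in b}V_e^{\otimes2}+2\sum_{i\in\mathcal N_k}(\mathbf e_i\mathbf e_i^\top)^{\otimes2}-2(\theta_k\theta_k^\top)^{\otimes2}\Big].$$

Here $N_b/(N_b-1)-\nu_{kk}=O(n_k^{-2})$. So $\mathcal C$ is a combination of tensors $y_1y_2^\top\otimes y_3y_4^\top$, with each $y_j$ among the $\mathbf e_i$ and the $\theta_k$. The terms containing any given vector have coefficients of absolute sum $O(1/n)$.

By (16), $\frac12\nabla^2f[\mathcal C]$ is the same combination of the quantities

$$(y_2^\top Zy_3)\,\mathcal L_1[y_1y_4^\top]+\mathcal L_2[y_1y_2^\top\otimes y_3y_4^\top].$$

By (15), (17), (18) and the arithmetic–geometric mean inequality, each elementary functional contributes at most

$$\frac Cn\sum_{y\in\{\mathbf e_i\}\cup\{\theta_k\}}\Big(\frac{w(y)^2}\Psi+\frac{w(y)^4}{\Psi^2}\Big)\le C\Psi .$$

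*Step 4: the terms $r=3$, $s\le2$.* Expand $\mathcal K_3$ in its eigenbasis $(y_i)$. By Cauchy–Schwarz and Lemma A.6(b),

$$|\mathcal E[\mathcal K_3]|\le\Psi^{-1}\|\mathcal K_3\|_F\Big(\sum_iw(y_i)^4\Big)^{1/2}\le\frac C{q\Psi}\le Cn^{-\epsilon}.$$

Each $i\in\mathcal N_k$ occurs in $O(n_k^{d-1})$ triples with $d$ distinct entries. So Lemma A.6(c) gives

$$|\mathcal E[\mathcal K_{2,1}]|\le\frac C{q\sqrt n\,\Psi^2}\sum_k\sum_{\mathbf i\in\mathcal N_k^3}n_k^{1-d(\mathbf i)}w_{i_1}w_{i_2}w_{i_3}\le\frac{C\sum_iw_i^3}{q\sqrt n\,\Psi^2}\le\frac{C\sqrt n\,\Psi}q\le Cn^{-\epsilon}.$$

The tensor $\mathcal K_{1,2}$ is $\mathcal K_{2,1}$ with its factors exchanged, and it obeys the same bound.

*Step 5: the terms $r+s\ge6$.* Apply (17). A chain consisting of the single pair $\{i,j\}$ contributes a factor at most $Cw_iw_j/\Psi$. A longer chain contributes at most $C\sum w_i^2/\Psi$, where the sum is over the nodes of its first and last pairs.

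Let $\ell=\sum_j\min(r_j,2)$. Apply Hölder's inequality for the measure $|\kappa|$, with exponent $\ell$ for chains of length one and $\ell/2$ for the others. By (13), every one-pair marginal of this measure is at most $Cn^{-1}q^{2-r}$. Together with (18), this gives

$$|\mathcal E[\mathcal K_{r_1,\dots,r_s}]|\le Cnq^{2-r}\Psi^{-s}\Big(\frac1n\sum_iw_i^\ell\Big)^{2s/\ell}\le Cnq^{2-r}\Psi^s+C(q\Psi)^{-s}q^{2-r+s}n^{1-2s/\ell}.$$

The first term is at most $Cn\Psi^{r+s-2}\le Cn^{-4\epsilon}$. In the second term, $q^{2-r+s}n^{1-2s/\ell}\le1$ in every case:

- If $s\le r-2$, this follows from $\ell\le2s$.
- If $s=r-1$, then $\ell=r\ge4$, and the expression is $qn^{-1+2/r}\le1$.
- If $s=r$, then $\ell=r$, and the expression is $q^2/n\le1$.

The second term is therefore $O(n^{-\epsilon})$. Integrating over $t$ completes the proof. ∎

### A.5. Proof of the asymptotic null distribution

*Proof of Theorem 3.1.* By consistency, $\tilde A$, $\hat L$ and $\hat\xi$ agree with probability tending to one with their versions computed from $g$. We work with those versions.

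By (A2), $N_b\rho\ge m^2\rho/3\ge33\log n$. Chernoff's bound shows that each of the events $\hat B_b<B_b/2$ and $1-\hat B_b<(1-B_b)/2$ has probability at most $n^{-4}$. Outside all these events, (12) holds, and the relative error in the contribution of block $b$ to $\hat\xi$ is at most

$$\frac{4|\hat B_b-B_b|}{B_b(1-B_b)}.$$

This has expectation at most $4(N_b\rho)^{-1/2}\to0$, uniformly in $b$. Hence $\hat\xi=\xi(1+o_P(1))$. The expansion (3) is Lemma A.3.

It remains to prove the limit law conditionally on an arbitrary sequence of values of $\hat B$ satisfying (12). Fix $t\in\mathbb R$ and $\varepsilon>0$, and put

$$\lambda=L+\hat\xi+tn^{-2/3},\qquad\ell=\varepsilon n^{-2/3},\qquad E\in\{\lambda,\lambda+\ell\}.$$

Lemma A.4 applies to $D=\mathcal K_4$, by Lemma A.6(a). Since $\Psi\ge n^{-0.26}$ and $p\ge700$, it gives $\Lambda(W+D)\le n^{7-0.02p}=o(1)$ w.o.p.

Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to 1 on $(-\infty,1/4]$ and to 0 on $[1/2,\infty)$. Lemma A.7 with $f=\chi(2\Lambda)$ shows that $\mathbb P(\Lambda(H)\le1/4)\to1$.

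If $\lambda_1(X^\sharp)\ge E$, then $\mathcal X\ge\vartheta(0)=1/2$. Suppose instead that $\lambda_1(X^\sharp)\le E-\ell$ and $\Lambda\le1$. We have $\vartheta(-y)\le Cy^{-3}$ for $y>0$, and $\operatorname{Im}G(z_1)$ is positive semidefinite with trace at most $n\Psi$. Hence

$$\mathcal X\le\frac{C\eta^2}\ell\operatorname{Im}\operatorname{tr}(X^\sharp-z_1)^{-1}\le\frac{C\eta^2n\Psi}\ell=O(n^{-0.02}).$$

Thus, for $f=\chi(\mathcal X)\chi(\Lambda)$ and for both $X=H$ and $X=W+D$,

$$\mathbb P\big(\lambda_1(X^\sharp)\le E-\ell\big)-o(1)\le\mathbb Ef(X)\le\mathbb P\big(\lambda_1(X^\sharp)\le E\big).$$

Apply Lemma A.7 for both values of $E$ and use (10):

$$\mathbb P\big(\lambda_1((W+D)^\sharp)\le\lambda-\ell\big)-o(1)\le\mathbb P\big(\lambda_1(H)\le\lambda\big)\le\mathbb P\big(\lambda_1((W+D)^\sharp)\le\lambda+\ell\big)+o(1).$$

By Lemmas A.4 and A.6(a), the outer terms converge to the $TW_1$ distribution function at $t-\varepsilon$ and $t+\varepsilon$. Letting $\varepsilon\downarrow0$ gives $n^{2/3}(\lambda_1(H)-L-\hat\xi)\rightsquigarrow TW_1$. The factor $\sqrt{(n-1)/n}$ is negligible on this scale, and the two choices of sign in $H$ give the two limits. ∎

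### A.6. Proof of power and consistency

*Proof of Theorem 3.4.* We start from the pigeonhole argument of Lei (2016). Put $t=\lceil m/K\rceil$. Each true community has at least $t$ nodes in some estimated community. Since $K_0<K$, one estimated community contains sets $I_1,I_2$ of size $t$ taken from two different true communities.

Let $u=(\mathbf 1_{I_1}-\mathbf 1_{I_2})/\sqrt{2t}$. Each row of $\hat P$ is constant on the support of $u$, and the entries of $u$ sum to zero. Therefore

$$|(\tilde Au)_j|\ge2n^{-1/2}\,|(Au)_j+\hat P_{jj}u_j| .$$

Since $\|Pu\|\ge\delta\sqrt{tn/2}$,

$$\sigma_1(\tilde A)\ge2n^{-1/2}\big(\|Pu\|-\|A-P\|-1\big)\ge\delta\sqrt{2m/K}-2n^{-1/2}\big(\|A-P\|+1\big).$$

The last term depends on neither $K_0$ nor $\hat g$. It is $O_P(1)$ by the standard norm bound for matrices with independent bounded centered entries.

Taking $x=y=\mathbf 1$ in (2) shows that $\hat L\le3$. If $\delta^2m/K\to\infty$, it follows that $n^{-2/3}\min_{K_0<K}T_{n,K_0}\to\infty$ in probability. Theorem 3.1 gives $T_{n,K}=O_P(1)$. Hence $\mathbb P(\hat K=K)\to1$. ∎
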